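\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Cell}{{\mathcal C}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The critical field of Lipschitz domains]{On the third critical field of Lipschitz domains in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor, all the functions that occur as the strong field asymptotics of the ground state energy of the Neumann Laplacian with constant magnetic field on a bounded Lipschitz domain in $\R^3$. They are exactly the Lipschitz functions $f$ with $\liminf f(B)/B>0$ and $\limsup f(kB)/f(B)<k^2$ for every integer $k\geq 2$. Each of them is realized by a topological ball whose boundary is smooth except at one point. This describes, to leading order, the possible transitions to the normal state in Ginzburg-Landau theory. In particular, for one fixed sample and all large $\kappa$, the upper and lower third critical fields can differ by an arbitrarily large factor.
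\end{abstract}

\maketitle

\section{Introduction}
{\bf Throughout, a Lipschitz domain is a bounded connected open set $\Omega\subset\R^3$ which is locally the subgraph of a Lipschitz function, and the applied magnetic field is constant and vertical.}\\
We write $x=(x',z)$, $x'=(x_1,x_2)$, and put ${\bf F}(x)=(0,x_1,0)$, so that $\curl{\bf F}=\beta:=(0,0,1)$. A superconductor occupying $\Omega$ is described by the Ginzburg-Landau functional
\begin{multline}
{\mathcal E}_{\kappa,H}[\psi,{\bf A}]=\int_\Omega\Big\{|(\nabla+i\kappa H{\bf A})\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}{2}|\psi|^4\Big\}\,dx\\
+\kappa^2H^2\int_{\R^3}|\curl{\bf A}-\beta|^2\,dx\;,
\end{multline}
where $\psi\in H^1(\Omega;{\mathbb C})$ and ${\bf A}-{\bf F}\in\dot H^1(\R^3;\R^3)$ is divergence free. The passage to the normal state $(0,{\bf F})$ is recorded by the set
\[
{\mathcal N}(\kappa):=\{H>0\,:\,{\mathcal E}_{\kappa,H}\text{ has a minimizer with }\psi\neq0\}
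\]
and by the lower and upper third critical fields,
\begin{align*}
\underline H_{C_3}(\kappa)&:=\inf\{H>0\,:\,(0,{\bf F})\text{ minimizes }{\mathcal E}_{\kappa,H}\}\;,\\
\overline H_{C_3}(\kappa)&:=\sup{\mathcal N}(\kappa)\;.
\end{align*}
The associated linear quantity is defined, for any open set $U\subset\R^3$, by
\begin{align}
\lambda_1(B,U):=\inf_{u\neq0}\frac{\|D_Bu\|^2_{L^2(U)}}{\|u\|^2_{L^2(U)}}\;,\qquad D_B:=\nabla+iB{\bf F}\;.
\end{align}
No boundary condition is imposed on $u$, so this is the ground state energy of the magnetic Neumann Laplacian.

Let us recall what is known as $B\to\infty$. For smooth $\Omega$ one has $\lambda_1(B,\Omega)=\Theta_0B+o(B)$, with $\Theta_0\approx0.59$, and both critical fields are asymptotic to $\kappa/\Theta_0$ \cite{LuPa,HeMo1,Pan}. Under generic assumptions, Helffer and Morame \cite{HeMo2} found the second term, and Fournais and Helffer \cite{FoHe} proved that $\lambda_1$ is eventually increasing and that $\underline H_{C_3}=\overline H_{C_3}$ for large $\kappa$. For domains with edges and corners, Bonnaillie-No\"el, Dauge and Popoff \cite{BDP} proved that $\lambda_1(B,\Omega)/B$ converges to the least energy of a tangent cone. For a general Lipschitz domain it is known that $\lambda_1(B,\Omega)$ is of order $B$, see Shen \cite[Theorem~1.1]{Sh}.

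In the other direction, monotonicity of $\lambda_1$ can fail in planar samples with a hole or with a variable field \cite{Er,FoSu,HeKa}, and under a Robin condition \cite{KaSu}. These examples are versions of the Little-Parks effect \cite{LiPa}.

The purpose of this paper is to find all the leading terms that occur on Lipschitz domains.

\begin{definition}~\\
A function $f:[0,\infty)\to[0,\infty)$ is admissible if it is (globally) Lipschitz continuous and
\begin{align}
\label{eq:A1}&\liminf_{B\to\infty}\frac{f(B)}{B}>0\;,\\
\label{eq:A2}&\limsup_{B\to\infty}\frac{f(kB)}{f(B)}<k^2\quad\text{ for every integer }k\geq2\;.
\end{align}
\end{definition}

The class is large. For instance, it contains every Lipschitz function with $B\leq f(B)\leq\frac32B$. Our main result is the following.

\begin{theorem}\label{thm:Main}~
\begin{enumerate}
\item For every Lipschitz domain $\Omega$, the function $\lambda_1(\,\cdot\,,\Omega)$ is admissible.
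\item Let $f$ be admissible. There exists $\epsilon_0>0$ such that for every $\epsilon\in(0,\epsilon_0]$ there is a Lipschitz domain $\Omega$ with
\begin{align}\label{eq:Main}
\lambda_1(B,\Omega)=\epsilon f(B)+o(B)\quad\text{ as }B\to\infty\;.
\end{align}
Moreover, $\Omega$ is bi-Lipschitz equivalent to a ball, $\partial\Omega$ is $C^\infty$ except at one point, and $\partial \Omega$ has a tangent plane at that point.
\end{enumerate}
\end{theorem}

Thus $\lambda_1(B,\Omega)/B$ need not converge, the tangent cones do not determine the leading term, and monotonicity can fail already at order $B$. None of this requires a hole in the sample or a variation of the field.

The nonlinear problem is governed by $\lambda_1$. The next statement is essentially contained in \cite{FoHe}. We will check that the argument given there needs no smoothness.

\begin{prop}\label{prop:GL}~\\
Let $\Omega$ be a Lipschitz domain and let $\kappa$ be sufficiently large. If $\lambda_1(\kappa H,\Omega)<\kappa^2$, then $(0,{\bf F})$ is not a minimizer of ${\mathcal E}_{\kappa,H}$. Otherwise it is the only minimizer. In particular,
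\begin{align}
{\mathcal N}(\kappa)=\{H>0\,:\,\lambda_1(\kappa H,\Omega)<\kappa^2\}\;.
\end{align}
\end{prop}

So, to leading order and up to the factor $\epsilon$, the phase boundaries of Lipschitz samples are precisely the curves $\kappa^2=\epsilon f(\kappa H)$ with $f$ admissible. We single out one consequence.

\begin{cor}\label{cor:Fields}~\\
Let $M>1$ and $N\in{\mathbb N}$. There exist a domain $\Omega$, with the geometric properties listed in Theorem~\ref{thm:Main}(2), and $\kappa_0>0$ such that, for all $\kappa\geq\kappa_0$,
\begin{align}
\overline H_{C_3}(\kappa)\geq M\,\underline H_{C_3}(\kappa)\;,
\end{align}
and ${\mathcal N}(\kappa)$ has at least $N$ connected components.
\end{cor}

\begin{remark}~\\
The factor $\epsilon$ cannot be omitted, because $\lambda_1$ always has Lipschitz constant at most $1$. We do not determine the largest possible $\epsilon$. Our domains are non-convex and have large Lipschitz constants, and the construction uses the third dimension. It does not answer the question, raised in \cite{LeSu}, whether $\lambda_1$ is increasing at all field strengths on convex or simply connected planar domains.
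\end{remark}

Part (2) of Theorem~\ref{thm:Main} is the substantial one. We erect on a half-space a square grid of thin, high walls. The energy of this model is small only when each mesh carries nearly an integer number $k$ of flux quanta, and it is then almost proportional to $k^2$. We prove that the energy has a cusp exactly at $k=1$, and that the cusp is steep compared with the energy itself. A rescaled copy of the model can therefore touch the graph of $\epsilon f$ at a prescribed point while staying above it at all other large fields. The domain $\Omega$ carries a sequence of such grids.

The cusp is modelled on the phase boundary of superconducting wire networks \cite{PCRV}; for the limit of thin networks see \cite{RuSc}. Prescribing Neumann spectra by means of shrinking appendages is an idea familiar from \cite{HSS}. Lipschitz continuity of spectral edges in a constant field goes back to Bellissard \cite{Be}, see also \cite{Co}. Our proof of it averages over Landau states, as is done for the bound $\lambda_1<B$ in \cite{CLPS}.

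\section{General properties of $\lambda_1$ and $H_{C_3}$}
In this section we prove Theorem~\ref{thm:Main}(1) and Proposition~\ref{prop:GL}, and we deduce Corollary~\ref{cor:Fields} from Theorem~\ref{thm:Main}(2). Norms without a specified exponent are $L^2$ norms, and a prime on $\nabla$ or $D_B$ denotes the horizontal part.

\subsection{Elementary estimates}~\\
We use freely the lowest Landau level bound
\begin{align}\label{eq:Landau}
\int_{\R^2}|D_B'u|^2\,dx'\geq B\int_{\R^2}|u|^2\,dx'\;,
\end{align}
and the localization formula, valid when $\sum\chi_i^2=1$,
\begin{align}\label{eq:IMS}
\|D_Bu\|^2=\sum_i\|D_B(\chi_iu)\|^2-\sum_i\|u\nabla\chi_i\|^2\;.
\end{align}

\begin{lemma}\label{lem:General}~\\
Let $U\subset\R^3$ be open.
\begin{enumerate}
\item We have $|\lambda_1(B+b,U)-\lambda_1(B,U)|\leq|b|$. In particular, $\lambda_1(B,U)\leq B$ if $U$ is bounded.
\item Let $P$ be a closed polygon through the origin, of length $|P|$, and let $\Phi=\int_P{\bf F}\cdot dx$. If $S$ is measurable and $S+P\subset U$, then
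\[
|e^{iB\Phi}-1|\,\|u\|_{L^2(S)}\leq|P|\,\|D_Bu\|_{L^2(U)}\;.
\]
\end{enumerate}
\end{lemma}

\begin{proof}~\\
For $s\in\R$, let $\varphi_s=(|b|/\pi)^{1/4}\exp(-|b|(x_1-s)^2/2-ibsx_2)$. At every point,
\[
\int|\varphi_s|^2ds=1\;,\qquad\int\overline{\varphi_s}\,D_b\varphi_s\,ds=0\;,\qquad\int|D_b\varphi_s|^2ds=|b|\;.
\]
Hence $\int\|D_{B+b}(\varphi_su)\|^2ds=\|D_Bu\|^2+|b|\,\|u\|^2$, while $\int\|\varphi_su\|^2ds=\|u\|^2$. This gives (1).

In (2) we may assume that $u$ is smooth in $U$. The flux through $x+P$ does not depend on $x$, so parallel transport along $x+P$ gives
\[
|e^{iB\Phi}-1|\,|u(x)|\leq\int_P|D_Bu(x+y)|\,|dy|\;.
\]
Now apply Minkowski's inequality.
\end{proof}

For a Lipschitz function $g$ on $\R^2$, we write $\Pi(g):=\{x\in\R^3:z<g(x')\}$.

\begin{lemma}\label{lem:Graph}~
\begin{enumerate}
\item If $0\leq g\leq h$, then $\lambda_1(B,\Pi(g))\geq\frac13\min(B,h^{-2})$.
\item Suppose that $u$ is defined on $\Pi(g)$ and vanishes for $x'\notin Q$, and that $|\nabla(g-\tilde g)|\leq\delta$ on $Q$. Then
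$\|D_Bu\|^2\geq(1+\delta)^{-2}\lambda_1(B,\Pi(\tilde g))\,\|u\|^2$.
\item If $0\leq s\leq1$, then $\lambda_1(B,\Pi(sg))\geq\lambda_1(B,\Pi(g))$.
\end{enumerate}
\end{lemma}

\begin{proof}~\\
Comparing $u(x',z)$ with $u(x',z-h)$, we get $\|u\|^2_{z>0}\leq2\|u\|_{z<0}^2+2h^2\|\partial_zu\|^2$. By \eqref{eq:Landau}, $\|u\|^2_{z<0}\leq B^{-1}\|D_B'u\|^2$, and (1) follows. Since ${\bf F}$ is horizontal and independent of $z$, we obtain (2) from the trial state $u(x',z+g-\tilde g)$ on $\Pi(\tilde g)$, and (3) from the trial state $u(x',sz)$ on $\Pi(g)$. The case $s=0$ follows from (2) by letting $s\to0$.
\end{proof}

\subsection{Admissibility}

\begin{proof}[Proof of Theorem~\ref{thm:Main}(1)]~\\
Lipschitz continuity is Lemma~\ref{lem:General}(1). The domain is a finite union of measurable sets $S$ with $S+V\subset\Omega$, where $V=V(S)$ is a truncated cone with vertex $0$ and non-empty interior. In $V$ choose a triangle through $0$ with $0<|\Phi|\leq1$, and dilate it by $B^{-1/2}$. Lemma~\ref{lem:General}(2) then gives $\lambda_1(B,\Omega)\geq cB$ for $B\geq1$, which is \eqref{eq:A1}.

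We turn to \eqref{eq:A2}, and write $\lambda=\lambda_1(B,\Omega)$. If $\lambda\geq\frac34B$, then
\[
\lambda_1(kB,\Omega)\leq kB\leq\tfrac23k^2\lambda\;.
\]
Suppose that $\lambda<\frac34B$, and let $u$ be a normalized ground state. The function $u^k|u|^{1-k}\in H^1(\Omega)$ has the same modulus as $u$. In the field $kB$, its current is $k$ times that of $u$ in the field $B$. Therefore
\begin{align}\label{eq:Power}
\lambda_1(kB,\Omega)\leq k^2\lambda-(k^2-1)\big\|\nabla|u|\big\|^2\;.
\end{align}
Let $t(x)=\dist(x,\partial\Omega)$ and $\chi=\min(1,\sqrt B\,t)$. By \eqref{eq:Landau} and the eigenvalue equation,
\[
B\|\chi u\|^2\leq\|D_B(\chi u)\|^2\leq\lambda\|\chi u\|^2+B\int_{t<B^{-1/2}}|u|^2\,dx\;.
\]
Thus the layer $\{t<B^{-1/2}\}$ carries mass at least $1/5$. On a Lipschitz domain, the fundamental theorem of calculus in each chart gives $\int_{t<r}\eta^2\,dx\leq Cr\|\eta\|\,\|\eta\|_{H^1}$ for real $\eta$. Taking $\eta=|u|$, we find $\|\nabla|u|\|^2\geq cB\geq c\lambda$ for large $B$. Together with \eqref{eq:Power}, this proves \eqref{eq:A2}.
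\end{proof}

\subsection{The critical fields}

\begin{proof}[Proof of Proposition~\ref{prop:GL}]~\\
If $\lambda_1(\kappa H,\Omega)<\kappa^2$, a small multiple of a ground state, paired with ${\bf F}$, has negative energy.

Before treating the other case, we observe that
\begin{align}\label{eq:Below}
\limsup_{B\to\infty}\lambda_1(B,\Omega)/B<1\;.
\end{align}
Indeed, by Rademacher's theorem and the divergence theorem applied to $(x_1,0,0)$, the boundary has a non-horizontal tangent plane at some point. The dilations of $\Omega$ about this point converge locally in measure to a half-space $U$. Rescaled smooth trial states of compact support show that the left side of \eqref{eq:Below} is at most $\lambda_1(1,U)$. It is known that $\lambda_1(1,U)<1$ when $\partial U$ is not horizontal \cite{LuPa,HeMo1}.

Suppose now that $\lambda_1(\kappa H,\Omega)\geq\kappa^2$ and that $(\psi,{\bf A})$ is a minimizer with $\psi\neq0$. Then $\kappa H\geq\kappa^2$, so \eqref{eq:Below} gives $H\geq(1+c)\kappa$ for large $\kappa$. By \cite[Theorem~2.6]{FoHe}, minimizers on a Lipschitz domain satisfy
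\begin{align}\label{eq:Weak}
\|\psi\|_2\leq C[\kappa(H-\kappa)]^{-1/8}\|\psi\|_4\qquad\text{ if }\kappa(H-\kappa)\geq1/2\;.
\end{align}
The equation for $\psi$ gives $\|(\nabla+i\kappa H{\bf A})\psi\|_2^2=\kappa^2(\|\psi\|_2^2-\|\psi\|_4^4)$. Since the energy is non-positive, $\kappa H\|\curl{\bf A}-\beta\|_2\leq\kappa\|\psi\|_4^2$. By Sobolev's inequality, $\kappa H\|{\bf A}-{\bf F}\|_{L^4(\Omega)}\leq C\kappa\|\psi\|_4^2$. Consequently,
\[
\kappa\|\psi\|_2\leq\|D_{\kappa H}\psi\|_2\leq\kappa\|\psi\|_2-\frac{\kappa\|\psi\|_4^4}{2\|\psi\|_2}+C\kappa\|\psi\|_4^3\;.
\]
Thus $\|\psi\|_4\leq2C\|\psi\|_2$, which contradicts \eqref{eq:Weak} for large $\kappa$. So every minimizer has $\psi=0$, and then ${\bf A}={\bf F}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Fields}]~\\
Let $a=2+\frac12\log M$. By Dirichlet's theorem on simultaneous approximation, there is an integer $q\geq N$ such that $2\pi a\dist(q\log k,\Z)<\log2$ for all integers $2\leq k\leq e^{2a}$. Put
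\[
f(B)=B\exp\big(a\cos(2\pi q\log B)\big)\;,\qquad f(0)=0\;.
\]
This function is Lipschitz continuous and satisfies \eqref{eq:A1}. It satisfies \eqref{eq:A2} because
\[
f(kB)/f(B)\leq k\exp\min\{2a,\,2\pi a\dist(q\log k,\Z)\}<k^2\;.
\]
Let $\Omega$ satisfy \eqref{eq:Main}, and let $B_m=e^{m/(2q)}$. Then $\lambda_1(B_m,\Omega)=\epsilon B_m\exp((-1)^ma+o(1))$. For large $\kappa$, consider the integers $m$ with $|\log(\epsilon B_m/\kappa^2)|\leq a-1$. They are consecutive, and there are at least $4q$ of them. By Proposition~\ref{prop:GL}, $B_m/\kappa$ belongs to ${\mathcal N}(\kappa)$ if and only if $m$ is odd. This gives at least $2q$ components. Comparing the largest odd $m$ with the smallest even one, we get $\overline H_{C_3}/\underline H_{C_3}\geq e^{2a-4}=M$.
\end{proof}

\section{Prescribing $\lambda_1$}

\subsection{The periodic model}~\\
Fix an even function $\gamma\in C^\infty(\R)$ which equals $1$ on $[0,1]$, decreases strictly on $[1,2]$ and vanishes on $[2,\infty)$. Let $Y=(-\frac12,\frac12)^2$. For $L\geq1$ and $0<d<1/20$, let $g_d$ be the smooth $\Z^2$-periodic function given on $Y$ by
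\begin{align}
g_d(y)=\frac Ld\Big[1-\big(1-\gamma(y_1/d)\big)\big(1-\gamma(y_2/d)\big)\Big]\;.
\end{align}
Its subgraph is a half-space with walls of height $L/d$ along the lines $x_1\in\Z$ and $x_2\in\Z$. Notice that, on $Y$,
\begin{align}\label{eq:Mono}
g_d\text{ is a non-increasing function of }\max(|y_1|,d)\text{ and of }\max(|y_2|,d)\;.
\end{align}
We put
\[
E_d(B):=\lambda_1(B,\Pi(g_d))\;,\qquad\mu_d:=E_d(2\pi)\;.
\]
By Lemma~\ref{lem:Graph}(2), $\mu_d$ depends continuously on $d$.

\begin{prop}\label{prop:Model}~\\
Let $0<\theta<1$ and $K\geq1$. Put $\nu_0=0$, $\nu_1=1$, $\nu_k=\theta k^2$ for $k\geq2$, and
\[
\Xi(t):=\min_{k=0,1,2,\dots}\big(\nu_k+K|t-k|\big)\;.
\]
There exist $L$ and $d_0$ such that $\mu_d/d^2$ has a finite positive limit as $d\to0$, and
\begin{align}\label{eq:Model}
E_d(2\pi t)\geq\mu_d\,\Xi(t)>0\qquad\text{ for all }t>0\;,\ 0<d\leq d_0\;.
\end{align}
\end{prop}

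It is essential that \eqref{eq:Model} has no error term near $t=1$, since $d$ will not tend to $0$ in the application. The proof is completed in Subsection~\ref{sec:Cusp}. Until then, constants may depend on $L$, but not on $d$.

\subsubsection{The cell}~\\
Let $\Cell=(Y\times\R)\cap\Pi(g_d)$. For $0<z<L/d$, its horizontal section $X_z$ contains the cross
\[
X:=\{y\in Y:\min(|y_1|,|y_2|)<d\}\;.
\]
Outside $[-2d,2d]^2$, the set $X_z$ consists of four straight arms of half-width $d\varrho(dz)$, where $\varrho(\zeta)\in(1,2)$ is defined by $L\gamma(\varrho(\zeta))=\zeta$. Let $\langle v\rangle_S$ denote the mean of $v$ over $S$, and let $I$ be any of the four segments of $\overline X\cap\partial Y$. Then
\begin{align}
\label{eq:Ends}|\langle v\rangle_I-\langle v\rangle_X|&\leq Cd^{-1/2}\|\nabla'v\|_{L^2(X)}\;,\\
\label{eq:Poincare}\|v-\langle v\rangle_X\|_{L^2(X_z)}&\leq C\|\nabla'v\|_{L^2(X_z)}\;.
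\end{align}
Indeed, along each of the two rectangles forming $X$, the transverse mean of $v$ varies by at most $d^{-1/2}\|\nabla'v\|$. Comparing with the mean over their common square gives \eqref{eq:Ends}. Poincar\'e's inequality on the rectangles then gives \eqref{eq:Poincare} on $X$. It extends to $X_z$ because, by \eqref{eq:Mono}, each point of $X_z\setminus X$ is carried into $X$, within $X_z$, by a translation of length $d$ parallel to an axis.

We denote by $\ell(v)$ the mean of $v$ over $X\times(0,L/d)$. This set has volume of order one, so $|\ell(v)|\leq C\|v\|_{L^2(\Cell)}$.

\subsubsection{The gauge}~\\
Let $\omega$ be a real function, smooth on $\R^2\setminus\{0\}$ and homogeneous of degree $2$, with $\omega=y_1y_2$ for $|y_1|\geq2|y_2|$ and $\omega=0$ for $|y_2|\geq2|y_1|$. Define
\[
{\bf a}:={\bf F}-\nabla\omega\;,\qquad\nabla_B:=\nabla+iB{\bf a}\;.
\]
The field ${\bf a}$ is horizontal and Lipschitz continuous. It equals $(-y_2,0,0)$ in the first of the two regions and $(0,y_1,0)$ in the second. So it is odd across the arms, outside $[-4d,4d]^2$, and for every horizontal Lipschitz field $G$ on $Y$,
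\begin{align}\label{eq:Odd}
|{\bf a}|\leq Cd\ \text{ on }X_z\;,\qquad\Big|\int_{X_z}{\bf a}\cdot G\,dy\Big|\leq Cd^3\|G\|_{W^{1,\infty}}\;.
\end{align}
To a function $u$ on $\Pi(g_d)$, considered in the field $B$, we associate the functions
\begin{align}\label{eq:Local}
u_n(y,z):=e^{iB(n_1y_2+\omega(y))}u(n+y,z)\;,\qquad n\in\Z^2\;,\ (y,z)\in\Cell\;.
\end{align}
The same transformation takes $D_Bu$ to $\nabla_Bu_n$. At the point $n+y$, the phase belonging to $n$ exceeds the phase belonging to $n+m$ by $B(n_1m_2+R_m(y))$, where
\begin{align}\label{eq:Transition}
R_m(y)=m_1(m_2-y_2)+\omega(y)-\omega(y-m)\;.
\end{align}
For $m=e_1,e_2$, the function $R_m$ vanishes on the part of the common face of the two cells where $z>0$. On these parts of the faces we therefore have the matching conditions
\begin{align}\label{eq:Match}
u_n=u_{n+e_1}\qquad\text{ and }\qquad u_n=e^{iBn_1}u_{n+e_2}\;,
\end{align}
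respectively.

\subsubsection{Harper's model}~\\
For $\alpha\in\ell^2(\Z^2)$, let
\[
{\mathcal D}_B(\alpha):=\sum_n\Big(|\alpha_{n+e_1}-\alpha_n|^2+|e^{iBn_1}\alpha_{n+e_2}-\alpha_n|^2\Big)\;.
\]
We need the following standard bound:
\begin{align}\label{eq:Harper}
|e^{iB}-1|\,\|\alpha\|^2\leq3\,{\mathcal D}_B(\alpha)\;.
\end{align}
To see it, write ${\mathcal D}_B(\alpha)=\|(U-1)\alpha\|^2+\|(V-1)\alpha\|^2$, with unitary operators satisfying $UV=e^{iB}VU$. Then
\[
|e^{iB}-1|\,|\langle\alpha,VU\alpha\rangle|=|\langle\alpha,[U-1,V-1]\alpha\rangle|\leq{\mathcal D}_B(\alpha)\;,
\]
while $\Re\langle\alpha,VU\alpha\rangle=\|\alpha\|^2-\frac12\|(VU-1)\alpha\|^2\geq\|\alpha\|^2-{\mathcal D}_B(\alpha)$.

\subsection{The thin wall limit}~\\
In this subsection, norms and scalar products of functions of $(y,z)$ are taken in $L^2(\Cell)$. Let ${\mathcal S}$ be the set of $W\in H^1(0,L)$ with $W(0)=0$ and $4\int_0^L\varrho|W|^2\,d\zeta=1$. Put
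\[
q_B(W):=4\int_0^L\Big(|W'|^2+\frac{B^2\varrho^2}{3}|W|^2\Big)\varrho\,d\zeta\;,\qquad e:=\min_{\mathcal S}q_{2\pi}\;.
\]
By Sturm-Liouville theory, the minimizer is unique up to a phase and can be chosen positive on $(0,L]$. We call it $W_0$. It follows that
\begin{align}\label{eq:Gap}
e':=\min\Big\{q_{2\pi}(W):W\in{\mathcal S}\,,\ \int_0^LW\,d\zeta=0\Big\}>e\;.
\end{align}
Clearly $q_B\geq B^2/3$ on ${\mathcal S}$. Trial states of the form $\eta(\zeta/L)$, with $\eta$ supported near $1$, show that $e\to4\pi^2/3$ as $L\to\infty$. We fix $L$ so that
\begin{align}\label{eq:ChoiceL}
\theta e<4\pi^2/3\;.
\end{align}
For $W\in{\mathcal S}$, let $W^d(y,z)=W(dz)$ for $z>0$ and $W^d=0$ for $z\leq0$. Integration over the sections $X_z$ gives, as $d\to0$,
\begin{align}\label{eq:Trial}
\|W^d\|\to1\;,\qquad\|d^{-1}\nabla_BW^d\|^2\to q_B(W)\;.
\end{align}

\begin{lemma}\label{lem:Limit}~\\
Consider a sequence along which $d\to0$ and $B\to B_\infty\in(0,\infty)$, and functions $w\in H^1(\Cell)$ with $\|w\|=1$ and $\|\nabla_Bw\|={\mathcal O}(d)$. Along a subsequence, there is $W\in{\mathcal S}$ such that, with $T:=d^{-1}\nabla_{B_\infty}W^d$,
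\begin{align}\label{eq:Limit}
\|w-W^d\|\to0\;,\qquad\langle T,d^{-1}\nabla_Bw-T\rangle\to0\;.
\end{align}
In particular,
\begin{align}\label{eq:Pythagoras}
d^{-2}\|\nabla_Bw\|^2=q_{B_\infty}(W)+\|d^{-1}\nabla_Bw-T\|^2+o(1)\;.
\end{align}
\end{lemma}

\begin{proof}~\\
Lemma~\ref{lem:General}(2), with horizontal squares of a small fixed size, gives $\|w\|_{z<0}={\mathcal O}(d)$. Together with \eqref{eq:Odd}, this shows that $\|\nabla w\|={\mathcal O}(d)$. Since $|X|$ is of order $d$, the functions $W_d(\zeta):=\langle w(\cdot,\zeta/d)\rangle_X$ are bounded in $H^1(0,L)$. The trace inequality on $Y\times\R_-$ gives $|W_d(0)|^2\leq|X|^{-1}{\mathcal O}(d^2)\to0$. Let $W$ be the uniform limit of a subsequence of the $W_d$. By \eqref{eq:Poincare}, $r:=w-W^d$ tends to $0$ in norm. Hence $W\in{\mathcal S}$, and $\|\nabla r\|={\mathcal O}(d)$.

The field $T$ vanishes for $z<0$. By \eqref{eq:Odd}, $d^{-1}\nabla_Bw-T=d^{-1}\nabla r+o(1)$ in $L^2(\{z>0\})$. So it remains to prove that $\langle T,d^{-1}\nabla r\rangle\to0$. The norm of $T$ over $[-4d,4d]^2$ tends to $0$, and it suffices to consider one arm. We use the volume preserving coordinates $(s,t,\zeta)=(y_1,y_2/d,dz)$, in which the arm becomes
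\[
\{4d<s<1/2\,,\ |t|<\varrho(\zeta)\,,\ 0<\zeta<L\}\;,
\]
and $T=(-iB_\infty tW,0,W')$. The bounded sequence $d^{-1}\partial_zr=\partial_\zeta r$ tends weakly to $0$, since $r\to0$. Moreover, $\partial_t(d^{-1}r)=\partial_{y_2}r\to0$ in $L^2$. Hence every weak limit of $d^{-1}\partial_sr$ is independent of $t$, and is therefore orthogonal to $tW$.
\end{proof}

Summing over the cells, we obtain from \eqref{eq:Pythagoras} that
\begin{align}\label{eq:Liminf}
\liminf_{d\to0,\ B\to B_\infty}d^{-2}E_d(B)\geq\min_{\mathcal S}q_{B_\infty}\geq B_\infty^2/3\;.
\end{align}
For $B=2\pi$, the choice $u_n=W_0^d$ for all $n$ is compatible with \eqref{eq:Match}. Cutting off this function at a large distance and using \eqref{eq:Trial}, we get the opposite bound, so that
\begin{align}\label{eq:mu}
\mu_d=(e+o(1))\,d^2\;.
\end{align}

At $B=2\pi$ the magnetic translations $u\mapsto e^{2\pi in_1x_2}u(x'+n,z)$ commute, and Floquet theory applies. In each fiber, the Landau bound on $\{z<0\}$ shows that the essential spectrum lies in $[2\pi,\infty)$. The bottom of the spectrum of the fiber is continuous in the quasimomentum, and its minimum is $\mu_d$. For small $d$ there is thus a Bloch function $\Psi$ such that
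\begin{align}\label{eq:Bloch}
\int_{\Pi(g_d)}\overline{D_{2\pi}\Psi}\cdot D_{2\pi}\varphi\,dx=\mu_d\int_{\Pi(g_d)}\overline\Psi\varphi\,dx
\end{align}
for all $\varphi\in H^1(\Pi(g_d))$ with bounded support in $x'$. In the notation \eqref{eq:Local}, $\Psi_n=e^{i\xi\cdot n}\Psi_0$ for some $\xi\in\R^2$. We normalize by $\|\Psi_0\|=1$ and $\ell(\Psi_0)\geq0$. Then $\|\nabla_{2\pi}\Psi_0\|^2=\mu_d$. Lemma~\ref{lem:Limit} and \eqref{eq:mu} imply that, as $d\to0$,
\begin{align}\label{eq:PsiLimit}
\|\Psi_0-W_0^d\|+d^{-1}\|\nabla_{2\pi}(\Psi_0-W_0^d)\|\to0\;,\qquad\ell(\Psi_0)\to\frac1L\int_0^LW_0\,d\zeta>0\;.
\end{align}

\begin{lemma}\label{lem:Cell}~\\
There exists $\sigma\in(0,1)$ with the following property. Let $\tau>0$, and let $d$ and $|B-2\pi|$ be sufficiently small, depending on $\tau$. Then, for all $w\in H^1(\Cell)$ and all horizontal complex Lipschitz fields $G$ on $Y$,
\begin{multline}\label{eq:Cell}
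(1-\sigma)\|\Psi_0G+\nabla_Bw\|^2-2\Re\int_{\Cell}\overline w\,G\cdot\nabla_{2\pi}\Psi_0\,dx\\
+\tau\big(\|G\|_{W^{1,\infty}}^2+|\ell(w)|^2\big)\geq(\mu_d+\sigma d^2)\|w\|^2\;.
\end{multline}
\end{lemma}

\begin{proof}~\\
By \eqref{eq:Gap} we can choose $\sigma$ with $(1-\sigma)e'>e+\sigma$. Suppose that \eqref{eq:Cell} fails along a sequence with $d\to0$, $B\to2\pi$ and $\|w\|=1$. The integral is ${\mathcal O}(d)\|G\|_\infty$, so $\|G\|_{W^{1,\infty}}$, $\ell(w)$ and $\|\nabla_Bw\|$ are all ${\mathcal O}(d)$. Let $W$ and $T$ be given by Lemma~\ref{lem:Limit}. Since $\ell(w)\to0$, we have $\int W\,d\zeta=0$.

Recall that $G$ is horizontal. By \eqref{eq:Limit} and \eqref{eq:PsiLimit}, each of the quantities
\[
\big|\langle T,d^{-1}\Psi_0G\rangle\big|\qquad\text{ and }\qquad d^{-2}\Big|\int_{\Cell}\overline w\,G\cdot\nabla_{2\pi}\Psi_0\,dx\Big|
\]
equals $2\pi d^{-2}|\int_{\Cell}\overline{W^d}\,W_0^d\;{\bf a}\cdot G\,dx|+o(1)$. This tends to $0$ by \eqref{eq:Odd}. It follows that $\langle T,d^{-1}(\Psi_0G+\nabla_Bw)\rangle=\|T\|^2+o(1)$. By the Cauchy-Schwarz inequality,
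\[
\liminf d^{-2}\|\Psi_0G+\nabla_Bw\|^2\geq q_{2\pi}(W)\geq e'\;.
\]
The failure of \eqref{eq:Cell} now gives $(1-\sigma)e'\leq e+\sigma$, a contradiction.
\end{proof}

\subsection{The cusp}\label{sec:Cusp}

\begin{lemma}\label{lem:Cusp}~\\
There exists $c>0$ such that, for all sufficiently small $d$ and $|b|$,
\begin{align}\label{eq:Cusp}
E_d(2\pi+b)\geq\mu_d+c\min(|b|,d^2)\;.
\end{align}
\end{lemma}

\begin{proof}~\\
Let $B=2\pi+b$. It suffices to consider $u\in H^1(\Pi(g_d))$ with bounded support in $x'$. Norms of functions with an index $n$ are taken over $\Cell$, and the others over $\Pi(g_d)$.\\
{\it Decomposition of $u$:}\\
Put $\alpha_n=\ell(u_n)/\ell(\Psi_n)$, ${\mathcal D}={\mathcal D}_B(\alpha)$, and
\[
\Gamma_n^2:=b^2|\alpha_n|^2+\sum_{|m|_\infty\leq1}|e^{iBn_1m_2}\alpha_{n+m}-\alpha_n|^2\;.
\]
A diagonal neighbor is reached by a step along $e_2$ followed by a step along $e_1$. Hence, using \eqref{eq:Harper},
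\begin{align}\label{eq:Gamma}
|b|\,\|\alpha\|^2+\sum_n\Gamma_n^2\leq C{\mathcal D}\;.
\end{align}
Take $\chi\in C_0^\infty((-1,1)^2)$ with $\sum_n\chi(\cdot-n)=1$, and define
\begin{gather*}
h(x')=\sum_n\alpha_n\,\chi(x'-n)\,e^{-ib(n_1(x_2-n_2)+\omega(x'-n))}\;,\qquad G=D_bh\;,\\
w=u-h\Psi\;,\qquad Z=\Psi G+D_Bw=D_Bu-hD_{2\pi}\Psi\;.
\end{gather*}
We define $h_n,G_n$ by \eqref{eq:Local} with the field $b$, and $w_n,Z_n$ with the field $B$. By \eqref{eq:Transition}, $h_n=\sum_m\chi(y-m)e^{ibR_m(y)}e^{iBn_1m_2}\alpha_{n+m}$. Therefore
\begin{align}\label{eq:h}
\|h_n-\alpha_n\|_{W^{2,\infty}(Y)}+\|G_n\|_{W^{1,\infty}(Y)}\leq C\Gamma_n\;.
\end{align}
The function
\[
v_n:=u_n-\alpha_n\Psi_n=w_n+(h_n-\alpha_n)\Psi_n
\]
satisfies $\ell(v_n)=0$. So we also have $|\ell(w_n)|\leq C\Gamma_n$.\\
{\it Control of ${\mathcal D}$:}\\
Let $\Sigma=I\times(0,L/d)$, with $I$ as in \eqref{eq:Ends}. Averaging \eqref{eq:Ends} in $z$, we get
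\[
|\langle v_n\rangle_\Sigma|\leq C\|\nabla v_n\|_{z>0}\;,\qquad|\langle\Psi_n\rangle_\Sigma|\geq\ell(\Psi_0)-Cd\geq c\;.
\]
By \eqref{eq:Match}, on the face between $n$ and $n+e_2$ we have
\[
v_n-e^{iBn_1}v_{n+e_2}=(e^{iBn_1}\alpha_{n+e_2}-\alpha_n)\Psi_n\qquad(z>0)\;,
\]
and similarly in the direction $e_1$. Hence ${\mathcal D}\leq C\sum_n\|\nabla v_n\|^2_{z>0}$. Moreover,
\[
\nabla v_n=Z_n+(h_n-\alpha_n)\nabla_{2\pi}\Psi_n-iB{\bf a}\,v_n-ib\,{\bf a}\,\alpha_n\Psi_n\;,
\]
so $\|\nabla v_n\|_{z>0}\leq\|Z_n\|+Cd(\Gamma_n+\|w_n\|)$. In view of \eqref{eq:Gamma}, we conclude for small $d$ that
\begin{align}\label{eq:Control}
{\mathcal D}\leq C\big(\|Z\|^2+d^2\|w\|^2\big)\;.
\end{align}
{\it The energy identity:}\\
We use \eqref{eq:Bloch} with $\varphi=|h|^2\Psi+2\overline hw$. Here $\Re\int\overline\Psi\varphi\,dx=\|u\|^2-\|w\|^2$, and
\[
D_{2\pi}\varphi=|h|^2D_{2\pi}\Psi+(\overline hG+h\overline G)\Psi+2\overline hD_Bw+2\overline Gw\;.
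\]
Subtracting the real part of \eqref{eq:Bloch} from the expansion of $\|Z+hD_{2\pi}\Psi\|^2$, we find
\begin{multline}\label{eq:Identity}
\|D_Bu\|^2-\mu_d\|u\|^2=\|Z\|^2-\mu_d\|w\|^2-2\Re\int\overline w\,G\cdot D_{2\pi}\Psi\,dx\\
+2\int_{\R^2}{\bf J}\cdot\Im(\overline hG)\,dx'\;,
\end{multline}
where ${\bf J}(x')=\int\Im(\overline\Psi D'_{2\pi}\Psi)\,dz$.

The current ${\bf J}$ is periodic, and $\|{\bf J}\|_{L^1(Y)}\leq Cd$. It is divergence free, by \eqref{eq:Bloch} with $\varphi=i\eta(x')\Psi$. It has mean zero, since for every $p\in\R^2$ the Bloch function $e^{ip\cdot x'}\Psi$ has energy per cell $\mu_d+2p\cdot\int_Y{\bf J}\,dy+|p|^2\geq\mu_d$. Thus ${\bf J}=\nabla^\perp S$ with $S$ periodic, and $\|S\|_{L^1(Y)}\leq Cd$ by Poincar\'e's inequality. Since
\[
\curl\Im(\overline hG)=2\Im(\overline{G^{(1)}}G^{(2)})+b|h|^2\;,\qquad G=(G^{(1)},G^{(2)},0)\;,
\]
an integration by parts, \eqref{eq:Gamma} and \eqref{eq:h} bound the last term of \eqref{eq:Identity} in absolute value by $Cd\,{\mathcal D}$.\\
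{\it Conclusion:}\\
We apply Lemma~\ref{lem:Cell} to $w_n$ and $e^{i\xi\cdot n}G_n$, sum over $n$, and insert the result in \eqref{eq:Identity}. This gives
\[
\|D_Bu\|^2-\mu_d\|u\|^2\geq\sigma\big(\|Z\|^2+d^2\|w\|^2\big)-C(\tau+d){\mathcal D}\;,
\]
with $C$ independent of $\tau$. We fix $\tau$ small, and then take $d$ and $|b|$ small. By \eqref{eq:Control} and \eqref{eq:Gamma}, the right side is at least $c(|b|\,\|\alpha\|^2+d^2\|w\|^2)$. Since $\|u\|^2\leq C\|\alpha\|^2+2\|w\|^2$, we obtain \eqref{eq:Cusp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Model}]~\\
The statement on $\mu_d$ is \eqref{eq:mu}. To prove \eqref{eq:Model}, it suffices to show that it eventually holds along any sequence with $d\to0$ and $t\to t_\infty\in[0,\infty]$. We write $B=2\pi t$, and note that $\mu_d\,\Xi(t)\leq CKd^2t$.\\
{\it The case $t_\infty=0$:} Lemma~\ref{lem:Graph}(1) gives $E_d(B)\geq\frac13\min(B,d^2/L^2)$. Hence $E_d(B)/(d^2t)\to\infty$.\\
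{\it The case $t_\infty=\infty$:} By \eqref{eq:Mono}, every point of $\Pi(g_d)$ is a vertex of a horizontal square contained in $\Pi(g_d)$, with sides parallel to the axes and of length $\min(d,B^{-1/2})$. Lemma~\ref{lem:General}(2) gives $E_d(B)\geq c\min(B^2d^2,B)$. Again $E_d(B)/(d^2t)\to\infty$.\\
{\it The case $t_\infty\in(0,\infty)\setminus\Z$:} For $0<z<L/d$, let $\alpha_n=\langle u_n(\cdot,z)\rangle_X$. By \eqref{eq:Ends} and \eqref{eq:Match}, $d\,{\mathcal D}_B(\alpha)\leq C\sum_n\|\nabla'u_n\|^2_{L^2(X)}$. By \eqref{eq:Harper} and \eqref{eq:Poincare}, it follows that
\[
\sum_n\|u_n\|^2_{L^2(X_z)}\leq C\sum_n\|\nabla'u_n\|^2_{L^2(X_z)}\;,
\]
with $C$ depending on $t_\infty$. We integrate in $z$, and use \eqref{eq:Odd} for $z>0$ and \eqref{eq:Landau} for $z<0$. The result is $\|u\|^2\leq C\|D_Bu\|^2+Cd^2\|u\|^2$. Thus $E_d(B)$ stays away from $0$.\\
{\it The case $t_\infty=k\in\{2,3,\dots\}$:} We have $\limsup d^{-2}\mu_d\,\Xi(t)\leq\theta k^2e$. By \eqref{eq:ChoiceL} and \eqref{eq:Liminf}, this is strictly less than $\liminf d^{-2}E_d(B)$.\\
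{\it The case $t_\infty=1$:} With $b=B-2\pi\to0$, we have $\mu_d\,\Xi(t)\leq\mu_d+CKd^2|b|$, and Lemma~\ref{lem:Cusp} applies.
\end{proof}

\subsection{Construction of the domain}

\begin{proof}[Proof of Theorem~\ref{thm:Main}(2)]~\\
{\it Models touching $\epsilon f$:}\\
Choose $A\geq1$ and $B_*>0$ such that $f$ has Lipschitz constant at most $A$ and $A^{-1}B\leq f(B)\leq AB$ for $B\geq B_*$. Then $f(kB)\leq\frac12k^2f(B)$ for $k\geq2A^2$ and $B\geq B_*$. We apply \eqref{eq:A2} to the remaining integers. After increasing $B_*$, we find $\theta\in(0,1)$ such that
\[
f(kB)\leq\theta k^2f(B)\qquad\text{ for all }k\geq2\;,\ B\geq B_*\;.
\]
Let $K=3A^2$, and let $\Xi$, $L$, $d_0$ be as in Proposition~\ref{prop:Model}. For $B,B'\geq B_*$,
\begin{align}\label{eq:Majorant}
f(B)\leq f(B')\,\Xi(B/B')\;.
\end{align}
For the terms $k\geq1$ in $\Xi$, this follows from $f(B)\leq f(kB')+A|B-kB'|$. For $k=0$, it follows from $f(B)\leq A^2f(B')B/B'$. Furthermore, $\nu_k-Kk$ is bounded below, so there is $t_0\geq1$ with $\Xi(t)\geq2A^2t$ for $t\geq t_0$. Thus \eqref{eq:Majorant} holds with $2f(B)$ on the left when $B\geq t_0B'$.

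Let $\Omega_0\subset\{z<0\}$ be a smooth bounded convex domain containing $\{|x|<3,\ z<0\}$. By Theorem~\ref{thm:Main}(1), we can choose $\epsilon_0>0$ with
\begin{align}\label{eq:eps}
\epsilon_0A<\min\Big\{\frac13\,,\ \frac{\mu_{d_0}}{2\pi}\,,\ \liminf_{B\to\infty}\frac{\lambda_1(B,\Omega_0)}B\Big\}\;.
\end{align}
Fix $\epsilon\in(0,\epsilon_0]$. Let $r_j=j^{-4}$ and $B_j=2\pi r_j^{-2}$, for $j$ so large that $B_j\geq B_*$. By continuity, there is $d_j\leq d_0$ with $\mu_{d_j}=2\pi\epsilon f(B_j)/B_j$. These values are at least $2\pi\epsilon/A$, so the $d_j$ stay away from $0$. Hence the functions $h_j(x'):=r_j\,g_{d_j}(x'/r_j)$ satisfy
\begin{align}\label{eq:Lambda}
0\leq h_j\leq\Lambda r_j\;,\qquad|\nabla h_j|\leq\Lambda\;,
\end{align}
with $\Lambda$ independent of $j$. By scaling, $\lambda_1(B,\Pi(h_j))=r_j^{-2}E_{d_j}(2\pi B/B_j)$. So \eqref{eq:Model} and \eqref{eq:Majorant} give
\begin{align}\label{eq:Touch}
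\lambda_1(B,\Pi(h_j))\ \begin{cases}=\epsilon f(B)&\text{ if }B=B_j\;,\\ \geq\epsilon f(B)&\text{ if }B\geq B_*\;,\\ \geq2\epsilon f(B)&\text{ if }B\geq t_0B_j\;.\end{cases}
\end{align}
{\it Definition of $\Omega$:}\\
Let $\Delta_j\subset\R^2$ be the disc with center $p_j=(1/j,0)$ and radius $j^{-3}$. Let $s$ be a smooth function with values in $[0,1]$, compactly supported in the unit disc and equal to $1$ for $|x'|\leq1/2$. We put
\[
s_j(x')=s\big(j^3(x'-p_j)\big)\;,\qquad g=\sum_{j\geq j_0}s_jh_j\;,\qquad\Omega=\Omega_0\cup\{0\leq z<g(x')\}\;.
\]
Here $j_0$ is so large that $B_{j_0}\geq B_*$, $g\leq1$, the concentric doubles of the $\Delta_j$ are disjoint and lie in the unit disc, and $j_0\geq4C_1$, where $C_1:=\Lambda\|\nabla s\|_\infty$. By \eqref{eq:Lambda}, $g$ is Lipschitz continuous. It is smooth away from the origin, and $g(x')={\mathcal O}(|x'|^4)$. The map $(x',z)\mapsto(x',z+(1+z)_+\,g(x'))$ is bi-Lipschitz from $\Omega_0$ onto $\Omega$. Thus $\Omega$ has the stated geometric properties.

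We claim that
\begin{align}\label{eq:Claim}
\lambda_1(B,\Pi(g))=\epsilon f(B)+o(B)\;.
\end{align}
{\it The upper bound in \eqref{eq:Claim}:}\\
We apply \eqref{eq:IMS} on $\Pi(h_j)$, with a partition in $x'$ whose supports have diameter at most $j^{-3}/4$. By \eqref{eq:Touch}, there is a trial state over one of these supports whose Rayleigh quotient at $B=B_j$ is at most $\epsilon f(B_j)+Cj^6$. For large $j$, a magnetic translation by an element of $r_j\Z^2$ moves it into the region where $g=h_j$. Since $j^6=o(B_j)$, the upper bound holds along the sequence $B_j$. It extends to all $B$ by Lemma~\ref{lem:General}(1), because $B_{j+1}/B_j\to1$ and $f$ is Lipschitz continuous.\\
{\it The lower bound in \eqref{eq:Claim}:}\\
Fix $R\geq1$. We apply \eqref{eq:IMS} on $\Pi(g)$, with a partition in $x'$ whose supports have diameter at most $RB^{-1/2}$. The error is at most $CBR^{-2}\|u\|^2$. Let $Q$ be one of the supports, and call an index $j$ coarse if $\Lambda r_j>B^{-1/2}$.

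Suppose that $Q$ meets no $\Delta_j$ with $j$ coarse. Then $g$ agrees on $Q$ with a Lipschitz function taking values in $[0,B^{-1/2}]$. By Lemma~\ref{lem:Graph}(1) and \eqref{eq:eps}, functions supported over $Q$ have Rayleigh quotient at least $B/3\geq\epsilon f(B)$.

Suppose next that $Q$ meets $\Delta_j$ with $j$ coarse. Then
\[
j^3\operatorname{diam}Q\leq R\Lambda^{3/4}B^{-1/8}\;.
\]
So, for large $B$, we have $g=s_jh_j$ on $Q$. With $\bar s$ a value of $s_j$ on $Q$, \eqref{eq:Lambda} gives
\[
|\nabla(g-\bar sh_j)|\leq\delta:=C_1\big(j^{-1}+R\Lambda^{3/4}B^{-1/8}\big)\qquad\text{ on }Q\;.
\]
By Lemma~\ref{lem:Graph}(2) and (3), functions supported over $Q$ have Rayleigh quotient at least $(1+\delta)^{-2}\lambda_1(B,\Pi(h_j))$. If $B\geq t_0B_j$, this is at least $\epsilon f(B)$ by \eqref{eq:Touch}, since $(1+\delta)^2\leq2$ for large $B$. If $B<t_0B_j$, then $j^{-1}\leq CB^{-1/8}$, and we obtain $(1-o(1))\epsilon f(B)$, uniformly in $Q$. Letting $B\to\infty$ and then $R\to\infty$ proves \eqref{eq:Claim}.\\
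{\it Passage to $\Omega$:}\\
The sets $\Omega$ and $\Pi(g)$ agree in $\{|x|<3\}$. In $\{|x|\geq2\}$ they agree with $\Omega_0$ and $\{z<0\}$, respectively. We use \eqref{eq:IMS} with a fixed partition subordinate to these two regions, and get
\begin{align*}
\lambda_1(B,\Omega)&\geq\min\{\lambda_1(B,\Pi(g)),\,\lambda_1(B,\Omega_0)\}-C\;,\\
\lambda_1(B,\Pi(g))&\geq\min\{\lambda_1(B,\Omega),\,B\}-C\;.
\end{align*}
In view of \eqref{eq:eps} and \eqref{eq:Claim}, these two inequalities give \eqref{eq:Main}.
\end{proof}

\end{document}
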